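\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\M}{\mathscr M}
\newcommand{\E}{\mathscr E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[The energy cascade without symmetry]{On the energy cascade and its rate for 4-wave kinetic equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Escobedo--Vel\'azquez and Staffilani--Tran proved that radial solutions of 4-wave kinetic equations send their energy to infinite wavenumbers. We prove this cascade, in time average, with no symmetry of the solution or of the dispersion relation, and we determine its rate. In dimensions $d=2,3$, for convex dispersion relations of order $\alpha\in(d/2,d+1)$, the mass concentrates at the mean wave vector and all the remaining energy escapes. For data with a polynomial lower bound, it has passed the frequency $t^{1/2}$ by time $t$, up to a logarithm. The exponent $1/2$ does not depend on $d$ or $\alpha$, and the decay estimate behind it is optimal up to logarithms. We also construct global dissipative solutions for all data of finite mass and energy, and prove weak--strong stability in total variation.
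\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave turbulence theory replaces a weakly nonlinear wave system by a kinetic equation for its spectrum. It goes back to Peierls \cite{Pe}, Hasselmann \cite{Ha} and Zakharov; see the books \cite{ZLF,Na}. Its central prediction is that resonant interactions carry energy to ever larger wavenumbers.

We study this prediction for the 4-wave kinetic equation
\begin{equation}\label{4wave}
\begin{aligned}
\partial_tf&=\Q[f],\qquad f(0,k)=\fin(k),\qquad k\in\R^d,\\
\Q[f](k_0)&=\iiint\delta(k_0+k_1-k_2-k_3)\,\delta(\omega_0+\omega_1-\omega_2-\omega_3)\\
&\qquad\qquad\times\big[f_2f_3(f_0+f_1)-f_0f_1(f_2+f_3)\big]\dd k_1\dd k_2\dd k_3,
\end{aligned}
\end{equation}
where $f_i=f(k_i)$ and $\omega_i=\omega(k_i)$. The mass $\M=\int f$, the momentum $\M\bar k=\int kf$ and the energy $\E=\int\omega f$ are formally conserved.

For $d=3$ and $\omega=|k|^2$, Escobedo and Vel\'azquez \cite{EV} constructed global radial weak solutions, and proved finite time blow-up and the transfer of energy to infinity. Staffilani and Tran \cite{ST1} proved the transfer, without a rate, for a class of dispersion relations containing $|k|^\alpha$, $1<\alpha\le2$. Both works need radial symmetry for two reasons. Angular averaging gives a meaning to the collision integral on measures, and it makes $\int\phi(\omega)f$ monotone in time for convex $\phi$. Neither property is available for non-radial solutions.

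In this paper we remove the symmetry and find the rate. We allow any $\omega$, radial or not, whose Hessian is comparable to $|k|^{\alpha-2}\mathrm{Id}$, with $3/2<\alpha<4$ if $d=3$ and $1<\alpha<3$ if $d=2$. We construct global measure solutions $\mu_t$ that extend the classical ones, and prove that
\begin{equation}\label{Intro:1}
\lim_{T\to\infty}\frac1T\int_0^T\Big|\int_{|k|\le\mathfrak R}\omega\dd\mu_t-\M\omega(\bar k)\Big|\dd t=0
\end{equation}
for every $\mathfrak R>|\bar k|$. By Jensen's inequality, $\M\omega(\bar k)$ is the least energy compatible with the mass and the momentum. So all the energy that can escape does escape. If $\fin$ has a polynomial lower bound, then $\mathfrak R$ may grow with $T$ as long as $\mathfrak R^\alpha=o\big((T/\log T)^{1/2}\big)$. The scale $\omega\sim t^{1/2}$ is the one suggested in \cite{EV} for the radial Schr\"odinger case. It is that of the self-similar solutions constructed by Kierkels and Vel\'azquez \cite{KV} for a quadratic approximation of the radial equation.

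The proof uses the entropy $\int\log f$, which equals $-\infty$ for every $f$ of finite mass. There are two main steps. First, we localize the entropy to $|k|\lesssim R$. The error is only quadratic in $f$, and it is bounded by $R^{d-2\alpha}$ times conserved quantities, however rough $f$ is. Second, we show that the entropy production controls the spread of the mass. Unless entropy is produced, mass at one scale forces a lower bound of Rayleigh--Jeans type at larger scales, and such a bound costs too much energy.

Several tools are adapted from elsewhere. The localization identity is an analogue of the IMS formula \cite{CFKS} and of Moser's logarithmic estimate \cite{Mo}. The second step uses a Harnack chain, and is a quantitative counterpart of the spreading of positivity in \cite{PW,ST1}. Dissipative solutions, and the one-sided $L^1$ estimate behind them, are due to Lions \cite{Li} for the Boltzmann equation. Entropy production was used to prove concentration for the radial Nordheim equation in \cite{EV2}.

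Let us recall some related results. Without symmetry, local well-posedness and its limits are studied in \cite{GIT,AL,Zh,DIP}. Anisotropic solutions of the Nordheim equation are constructed in \cite{LL}, and entropy maximizers on tori are described in \cite{EGLM}. For radial solutions, condensation is studied in \cite{ST2,LuoLiu}, finite time cascades for mixed 3- and 4-wave equations in \cite{ST3}, and Kolmogorov--Zakharov spectra in \cite{CDG}. Non-radial condensation and entropy structures for 3-wave equations appear in \cite{ST4,ST5}. For the derivation of \eqref{4wave} from the Schr\"odinger equation, see \cite{DH}.

\section{The Settings}

Let $d\in\{2,3\}$ and $1<\alpha<d+1$. We suppose that $\omega\in C^1(\R^d)\cap C^2(\R^d\setminus\{0\})$, $\omega(0)=0$, $\nabla\omega(0)=0$, and
\begin{equation}\label{Hess}
\Lambda^{-1}|k|^{\alpha-2}\,\mathrm{Id}\le D^2\omega(k)\le\Lambda|k|^{\alpha-2}\,\mathrm{Id}\qquad(k\ne0).
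\end{equation}
Examples are $\omega=|Ak|^\alpha$ with $A$ an invertible matrix. Unless stated otherwise, constants and the symbols $\lesssim$, $\asymp$ depend only on $d,\alpha,\Lambda$ and the exponent $N$ below. Integrating \eqref{Hess} along segments gives $\omega\asymp|k|^\alpha$ and, with $h=k'-k$,
\begin{equation}\label{Convex}
\begin{gathered}
|\nabla\omega(k')-\nabla\omega(k)|\lesssim|h|(|k|+|k'|)^{\alpha-2},\\
(\nabla\omega(k')-\nabla\omega(k))\cdot h\ \asymp\ \omega(k')-\omega(k)-\nabla\omega(k)\cdot h\ \asymp\ |h|^2(|k|+|k'|)^{\alpha-2}.
\end{gathered}
\end{equation}
The initial datum always satisfies
\[
\fin\ge0,\qquad \M=\int\fin\in(0,\infty),\qquad\E=\int\omega\fin<\infty,\qquad\bar k=\frac1\M\int k\fin .
\]

Classical solutions can blow up, so we need a way to continue them. We give each mode a frequency band of width $\eta\in[0,1]$. Let $X=\R^d\times[0,1]$, with points $z=(k,\theta)$ and frequency $e(z)=\omega(k)+\eta\theta$. Set
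\[
\mathrm d\Gamma_{z_0}=\delta(k_0+k_1-k_2-k_3)\,\delta(e_0+e_1-e_2-e_3)\dd z_1\dd z_2\dd z_3,\qquad\mathrm d\Gamma=\mathrm d\Gamma_{z_0}\dd z_0,
\]
and consider
\begin{equation}\label{Broad}
\partial_tf=\Q_\eta[f],\qquad\Q_\eta[f](z_0)=\int\big[f_2f_3(f_0+f_1)-f_0f_1(f_2+f_3)\big]\dd\Gamma_{z_0}.
\end{equation}
We write $\Q_\eta[f]=G-\nu f$, where $G=\int f_1f_2f_3\dd\Gamma_{z_0}$ and $\nu=\int(2f_1f_2-f_2f_3)\dd\Gamma_{z_0}$. If $\eta=0$ and $f$ does not depend on $\theta$, then \eqref{Broad} is \eqref{4wave}. For $\eta>0$ it is a form of resonance broadening (compare \cite{KLST}) that keeps the conservation laws and the $H$-theorem. We will see that it has a unique global solution $f^\eta$ with $f^\eta(0,k,\theta)=\fin(k)$.

\begin{definition}
A family of nonnegative measures $\mu_t$ on $\R^d$, defined for a.e.\ $t>0$, is a \emph{limit solution} of \eqref{4wave} if, along some sequence $\eta\to0$,
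\[
\int_0^\infty\!\!\int_X\phi(t,k)f^\eta\dd z\dd t\to\int_0^\infty\!\!\int_{\R^d}\phi(t,k)\dd\mu_t\dd t\qquad\text{for all }\phi\in C_c([0,\infty)\times\R^d).
\]
\end{definition}

Fix $N>d+\alpha$. Let $C_N$ be the space of continuous functions, on $\R^d$ or on $X$, such that $\jb k^Nf\to0$ at infinity. Its norm is $\sup\jb k^N|f|$. We also set $\|g\|_*=\sup\jb k^N(|g|+|\nabla_kg|)$, the supremum being taken over all variables.

\begin{theorem}\label{Theorem:Global}
There exists a limit solution, and every limit solution has the following properties.
\begin{itemize}
\item[(I)] For a.e.\ $t$, $\int\mathrm d\mu_t=\M$, $\int k\dd\mu_t=\M\bar k$ and $\int\omega\dd\mu_t\le\E$.
\item[(II)] If $\fin\in C_N$, then \eqref{4wave} has a unique maximal solution $f\in C^1([0,T_*);C_N)$, and $\mu_t=f(t,k)\dd k$ for a.e.\ $t<T_*$.
\item[(III)] For every nonnegative $g\in C^1([0,T];C_N(\R^d))$ with $\|g\|_*<\infty$, and a.e.\ $t<T$,
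\begin{equation}\label{Diss}
\|\mu_t-g(t)\|_{TV}\le e^{C\|g\|_*(\M+\|g\|_*)t}\Big(\|\fin-g(0)\|_{L^1}+\int_0^t\|\partial_sg-\Q[g]\|_{L^1}\dd s\Big).
\end{equation}
\end{itemize}
\end{theorem}

Property (III) says that $\mu$ is a dissipative solution in the spirit of \cite{Li}. When $g$ solves \eqref{4wave}, it is a weak--strong stability estimate.

To state our main theorem, we define, for $\alpha>d/2$,
\[
\gamma=\min\{2\alpha-d,\ \alpha-1,\ 1\},\qquad
\Phi(r)=\begin{cases}r^{\max\{\alpha,2\}-\gamma},&r\le1,\\ r^{\alpha-\gamma},&r\ge1,\end{cases}
\]
\[
\mathcal I(t)=\int\Phi(|k-\bar k|)\dd\mu_t,\qquad\ell(R)=1+R^{-d}\int_{|k|\le R}\log^-\fin\dd k .
\]
Thus $\mathcal I$ is a moment about $\bar k$ whose order is lower than that of the energy by $\gamma$. A unit of energy at wavenumber $R\gg1$ contributes about $R^{-\gamma}$ to it.

\begin{theorem}\label{Theorem:Main}
Suppose that $\alpha>d/2$, and let $\mu$ be any limit solution.
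\begin{itemize}
\item[(I)] There are $C,R_0$, depending only on $d,\alpha,\Lambda,\M,\E$, such that for $R\ge R_0$ and $T>0$,
\begin{equation}\label{Main:1}
\frac1T\int_0^T\mathcal I(t)\dd t\le CR^{-\gamma}\Big(1+\frac{R^{2\alpha}\ell(R)}T\Big).
\end{equation}
\item[(II)] If $\log\fin\in L^1_{\rm loc}$, or if $\fin\in C_N$, then $\frac1T\int_0^T\mathcal I\dd t\to0$, and the energy cascade \eqref{Intro:1} holds for every $\mathfrak R>|\bar k|$.
\item[(III)] If $\fin\ge c\jb k^{-s}$ for some $c,s>0$, then for large $T$
\begin{equation}\label{Main:2}
\frac1T\int_0^T\mathcal I(t)\dd t\le C\Big(\frac{\log T}T\Big)^{\frac\gamma{2\alpha}}.
\end{equation}
Moreover \eqref{Intro:1} holds for any $\mathfrak R=\mathfrak R(T)\ge|\bar k|+1$ with $\mathfrak R^\alpha=o\big((T/\log T)^{1/2}\big)$.
\item[(IV)] The exponent in \eqref{Main:2} is optimal. If $\fin\ge c\jb k^{-d-\alpha}(\log(2+|k|))^{-2}$, which is compatible with finite energy, then $\mathcal I(t)\ge c'\,t^{-\frac\gamma{2\alpha}}(\log t)^{-2}$ for a.e.\ large $t$.
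\end{itemize}
\end{theorem}

\begin{remark}
Part (II) covers every nonzero continuous datum with compact support, with no condition on that support. The range $\alpha>2$ was left open in \cite{ST1} even for radial data. For $d=3$ and $\omega=|k|^2$ we have $\Phi(r)=r$. In that case \eqref{Main:2} says that the mean Wasserstein distance from $\mu_t/\M$ to $\delta_{\bar k}$ is $O((\log T/T)^{1/4})$.
\end{remark}

\begin{remark}
We list what is not proved. The convergence is in time average, whereas the radial results of \cite{EV,ST1} hold pointwise in time. The range $1<\alpha\le3/2$ in $d=3$ remains open without symmetry, because the error $R^{d-2\alpha}$ no longer decays. Part (IV) concerns slowly decaying data only. Finally, after $T_*$ we do not claim that limit solutions are unique, or that they solve \eqref{4wave} in the sense of distributions; $\Q$ is not defined on general non-radial measures.
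\end{remark}

\subsection{A parametrization of the collision operator}
The measure $\Gamma$ is invariant under the exchanges $0\leftrightarrow1$, $2\leftrightarrow3$ and $(0,1)\leftrightarrow(2,3)$. Fix $z_0,z_2,\theta_1,\theta_3$, with $h=k_0-k_2\neq0$. Then $k_3=k_1+h$, and the frequency constraint reads
\[
F_h(k_1):=\omega(k_1+h)-\omega(k_1)=\kappa,\qquad\kappa=\omega_0-\omega_2+\eta(\theta_0+\theta_1-\theta_2-\theta_3).
\]
By \eqref{Convex}, the derivative of $F_h$ in the direction $h/|h|$ is continuous and comparable to $|h|(|k_1|+|k_3|)^{\alpha-2}$. So on each line $y+\R h$, $y\in h^\perp$, there is exactly one solution $k_1$. It depends continuously on $y,h,\kappa$, and for $\phi\ge0$
\begin{equation}\label{Graph}
\int\delta(F_h(k_1)-\kappa)\,\phi(k_1)\dd k_1\asymp\frac1{|h|}\int_{h^\perp}\phi(k_1)\,(|k_1|+|k_3|)^{2-\alpha}\dd y .
\end{equation}

\begin{lemma}\label{Lemma:Kernel}
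Uniformly in $h\ne0$, $\kappa\in\R$, $z_0\in X$ and $\eta\in[0,1]$,
\begin{align}
\int\delta(F_h(k_1)-\kappa)\big(\jb{k_1}^{-N}+\jb{k_1+h}^{-N}\big)\dd k_1&\lesssim1+|h|^{-1},\label{K1}\\
\int\delta(F_h(k_1)-\kappa)\,|g(k_1+h)-g(k_1)|\dd k_1&\lesssim\|g\|_*,\label{K2}\\
\int\jb{k_i}^{-N}\jb{k_j}^{-N}\dd\Gamma_{z_0}&\lesssim1\qquad(1\le i<j\le3).\label{K3}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{Graph} we have $|k_1|,|k_3|\ge|y|$. If $\alpha\ge2$, the weight $(|k_1|+|k_3|)^{2-\alpha}$ is at most $|y|^{2-\alpha}$, which is locally integrable on $h^\perp$ because $\alpha<d+1$. If $\alpha<2$, it is $\lesssim(1+|h|)\min\{\jb{k_1},\jb{k_3}\}$, and $\jb y^{1-N}$ is integrable. This gives \eqref{K1}. Estimate \eqref{K2} follows from
\[
|g(k_3)-g(k_1)|\lesssim\min\{1,|h|\}\,\|g\|_*\big(\jb{k_1}^{-N}+\jb{k_3}^{-N}\big).
\]
Integrating \eqref{K1} against $\jb{k_2}^{-N}\dd k_2$ gives \eqref{K3} for the pairs $(1,2)$ and $(2,3)$. The pair $(1,3)$ follows by symmetry.
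\end{proof}

\section{A chaining lemma and the spreading of the solutions}

The goal of this section is a lower bound for the entropy production
\[
\mathcal D_R[f]=\int_{|k_0|,\dots,|k_3|\le R}f_0f_1f_2f_3\,(x_0+x_1-x_2-x_3)^2\dd\Gamma,\qquad x=1/f .
\]
No regularity of $f$ is assumed, and time plays no role.

\subsection{A chaining lemma}
Fix $z_0=(a,\theta_0)$ and a scale $\rho>0$. Put
\[
b(\rho)=\rho^2(|a|+\rho)^{\alpha-2},\qquad\beta(r)=\frac{b(r\rho)}{b(\rho)},\qquad\eta'=\frac\eta{b(\rho)} .
\]
Then $\beta(1)=1$, and $\beta(r)/\beta(r')$ lies between $(r/r')^2$ and $(r/r')^\alpha$. We use the variable $y=(k-a)/\rho$, write $z=(y,\theta)$, and define
\[
W(y)=\frac{\omega(a+\rho y)-\omega(a)-\rho\nabla\omega(a)\cdot y}{b(\rho)},\qquad\Omega(z)=W(y)+\eta'(\theta-\theta_0).
\]
The function $W$ is convex and $C^1$. By \eqref{Convex}, uniformly in $a$ and $\rho$,
\begin{equation}\label{W}
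W(y)\asymp\beta(|y|),\qquad|\nabla W(y)|\lesssim\frac{\beta(|y|)}{|y|},\qquad W(y)-2W(y/2)\gtrsim\beta(|y|).
\end{equation}
In these variables $\mathrm d\Gamma_{z_0}=\rho^{2d}b(\rho)^{-1}\dd\sigma$, where
\[
\mathrm d\sigma=\delta(y_1-y_2-y_3)\,\delta(\Omega_1-\Omega_2-\Omega_3)\dd z_2\dd z_3\dd z_1=:\mathrm dP_{z_1}(z_2,z_3)\dd z_1 .
\]
We call $(z_2,z_3)$ a \emph{splitting} of $z_1$. It is \emph{balanced} if $\Omega_2,\Omega_3\in[\Omega_1/3,2\Omega_1/3]$. For $Z\subset X$ we write $P_{z_1}[Z]=P_{z_1}\{z_2\in Z\}$.

\begin{lemma}\label{Lemma:Chain}
There is $c_1\in(0,\frac1{100})$ with the following property. For every $L\ge1$ there are $C_L,\eta_L>0$ such that, if $\eta'\le\eta_L$ and $L^{-1}\le|y_1|\le L$:
\begin{itemize}
\item[(A)] All splittings of $z_1$ satisfy $|y_2|,|y_3|\lesssim|y_1|$. Their total $P_{z_1}$-measure is at most $C_L$, and the balanced ones have measure at least $1/C_L$.
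\item[(B)] For measurable $Z\subset B(y_1/2,4c_1|y_1|)\times[0,1]$,
\[
\int_{|y_2|\ge c_1|y_1|}P_{z_2}[Z]\dd P_{z_1}\ge|Z|/C_L .
\]
\end{itemize}
Moreover,
\begin{itemize}
\item[(C)] $\sigma\{z_2\in Z,\ |y_1|\le L\}\le C_L|Z|$ for $Z\subset\{L^{-1}\le|y|\le L\}$, and likewise for $z_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\beta=\beta(|y_1|)$ and fix $\theta_2,\theta_3$. Then $y_2$ lies on
\[
\Sigma=\{p:V(p)=W(y_1)+s\},\qquad V(p)=W(p)+W(y_1-p),\qquad|s|\le2\eta'.
\]
The function $V$ is convex and minimal at $y_1/2$. By \eqref{W}, the level of $\Sigma$ exceeds this minimum by an amount $\asymp\beta$. Hence $\Sigma=\{y_1/2+r(\xi)\xi:\xi\in\mathbb S^{d-1}\}$, with $r\asymp|y_1|$. By convexity and \eqref{W}, the radial derivative of $V$ on $\Sigma$ is $\asymp\beta/|y_1|$. So $r$ is $C^1$, $|\nabla r|\lesssim|y_1|$, and the measure $\delta(V-W(y_1)-s)\dd p$ is comparable to $|y_1|^d\beta^{-1}\dd\xi$. This proves the upper bounds in (A).

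Write $\xi=\cos t\,\frac{y_1}{|y_1|}+\sin t\,\zeta$, where $t\in[0,\pi]$ and $\zeta\perp y_1$ is a unit vector, so that $\mathrm d\xi=\sin^{d-2}t\dd t\dd\zeta$. For fixed $\zeta$, let $p(t)$ be the corresponding meridian of $\Sigma$. Then $|p'|\lesssim|y_1|$. Since $V(0)=V(y_1)=W(y_1)$, we have $p(0)=y_1+O_L(\eta')$ and $p(\pi)=O_L(\eta')$. Therefore $W(p(t))/W(y_1)$ has bounded derivative and goes from nearly $1$ to nearly $0$. It lies in $[0.4,0.6]$ on an interval of length $\gtrsim1$. These splittings are balanced, and (A) follows.

For (B), fix $\zeta$ and the $\theta$-variables of both splittings. Let $Z'\subset\R^d$ be the corresponding slice of $Z$. The constraint for the second splitting is
\[
H(t,y'):=W(p(t))-W(y')-W(p(t)-y')+s'=0,\qquad|s'|\le2\eta'.
\]
By \eqref{W}, $H(0,y_1/2)\gtrsim\beta$ and $-H(\pi,y_1/2)\gtrsim\beta$. Also $|\partial_tH|+|y_1||\nabla_{y'}H|\lesssim\beta$ for $|y'|\le|y_1|$. So there are $t_0,c_1>0$, independent of $L$, such that for every $y'\in B(y_1/2,4c_1|y_1|)$ the function $H(\cdot,y')$ has a zero in $(t_0,\pi-t_0)$. On this interval $|p(t)|\ge\frac12|y_1|\sin t_0$, which is at least $c_1|y_1|$ after decreasing $c_1$.

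The first paragraph, applied to $p(t)$ in place of $y_1$, shows that $\nabla_{y'}H\ne0$ on $\{H=0\}$ for these $t$. Hence
\[
\int_{t_0}^{\pi-t_0}\!\!\int_{Z'}\delta(H)\dd y'\dd t=\int_{\{H=0\}\cap((t_0,\pi-t_0)\times Z')}\frac{\mathrm d\mathcal H^d}{|\nabla_{t,y'}H|}\ge\frac{|Z'|}{C_L},
\]
because the set of integration projects onto $Z'$. Integrating in $\zeta$ and the $\theta$-variables gives (B).

Finally, (C) is \eqref{Graph} with $h=-\rho y_2$. Indeed $|h|$ and $|k_1|+|k_3|$ are comparable to $\rho$ and $|a|+\rho$, with constants depending on $L$, and $k_1$ stays in a ball of radius $L\rho$.
\end{proof}

\subsection{The spreading of the solutions}
Let $f\ge0$ be finite, and positive on the region where its entropy production is considered. With $z_0$ fixed and $f_0=f(z_0)$, set
\[
v=\min\{f,f_0\},\qquad q=f_1f_2f_3\,(x_0+x_1-x_2-x_3)^2 .
\]
In the original variables, define
\[
m(\rho)=\int_{\rho\le|k-a|<2\rho}v\dd z,\qquad w(\rho)=\frac{\rho^d}{b(\rho)},\qquad\Delta_L(\rho)=\int_{\rho/L\le|k_1-a|\le L\rho}q\dd\Gamma_{z_0}.
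\]
The ratio $m/w$ plays the role of a temperature at scale $\rho$. The next lemma says that it cannot drop outwards by more than a fixed factor, over any number of scales, unless entropy is produced.

\begin{lemma}\label{Lemma:Spread}
There is $C_0$ with the following property. For every $K\ge2$ there are $L,C_K,c_K>0$ such that, whenever $\eta\le c_Kb(\rho)$,
\begin{equation}\label{Spread}
\frac{m(\rho)}{w(\rho)}\le C_0\,\frac{m(K\rho)}{w(K\rho)}+C_K\,\frac{\Delta_L(\rho)}{w(\rho)^2}.
\end{equation}
\end{lemma}

\begin{proof}
We use the rescaled variables, and put $\hat m=\int_{1\le|y|<2}v\dd z$ and $\hat D=\int_{1/L\le|y_1|\le L}q\dd\sigma$. We may assume $\hat m>0$. It suffices to prove that
\begin{equation}\label{Claim}
\hat D\le\varepsilon\hat m\quad\Longrightarrow\quad\int_{K\le|y|<2K}v\dd z\gtrsim\frac{K^d}{\beta(K)}\,\hat m ,
\end{equation}
where $L$ is large and $\varepsilon,\eta'$ are small depending on $K$, but the implicit constant is independent of $K$. Indeed, the conclusion of \eqref{Claim} bounds the left side of \eqref{Spread} by the first term on the right. The failure of its hypothesis bounds it by the second.

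{\it Step 1: One inward step.} For any splitting,
\begin{equation}\label{Drop}
f_2\le v_1/4\quad\Longrightarrow\quad q\ge v_1 .
\end{equation}
Indeed, in that case $x_0+x_1\le2/v_1\le(x_2+x_3)/2$, so $q\ge f_1f_2f_3(x_2+x_3)^2/4\ge f_1$.

Let $\mathcal B(y)=B(y,c_1|y|)\times[0,1]$, and write $y\to y^*$ if $|y^*-y/2|\le c_1|y|$. In that case $\mathcal B(y^*)\subset B(y_1/2,4c_1|y_1|)\times[0,1]$ for all $z_1\in\mathcal B(y)$. Put $m_y=\int_{\mathcal B(y)}v$ and $\lambda_y=m_y/(32|\mathcal B(y)|)$. We claim that, for $y$ in a fixed compact subset of $\R^d\setminus\{0\}$ and $m_y>0$,
\begin{equation}\label{Inward}
Z:=\{v\le\lambda_y\}\cap\mathcal B(y^*)\quad\text{satisfies}\quad|Z|\le C\hat D/m_y .
\end{equation}

Let $z_1\in\mathcal B(y)$ with $v_1\ge16\lambda_y$. Take a splitting $(z_2,z_3)$ of $z_1$ with $|y_2|\ge c_1|y_1|$, and then a splitting $(z',z'')$ of $z_2$ with $z'\in Z$. Call $q'$ and $q''$ the two values of $q$. Since $f_0\ge16\lambda_y$, we have $f(z')\le\lambda_y$. If $f_2\le v_1/4$, then $q'\ge v_1$ by \eqref{Drop}. Otherwise $v_2>v_1/4\ge4f(z')$, and $q''\ge v_2$ by \eqref{Drop}. In both cases $v_1\le q'+4q''$.

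We integrate this inequality over $z_1$ and both splittings. Using Lemma \ref{Lemma:Chain}(B) on the left, and (A), (C) on the right, we get
\[
|Z|\int_{\mathcal B(y)\cap\{v\ge16\lambda_y\}}v\dd z\le C\hat D .
\]
The integral is at least $m_y/2$, which proves \eqref{Inward}.

{\it Step 2: A lower bound on a whole shell.} Let $\tau_*=\beta(2^{-n})$, with $n$ to be chosen, and suppose $\eta'\le\tau_*/2$. By \eqref{W}, there is $A\ge2$, independent of $n$, such that
\[
\{\tau_*\le\Omega\le3\tau_*\}\subset\{A^{-1}\le2^n|y|\le A\}.
\]
Any two points of the annulus $\{A^{-1}\le|y|\le A\}$ are joined inside it by a path of length $\lesssim A$. Cut such a path into $n$ equal pieces and multiply the $i$-th point by $2^{-i}$. If $n$ is large in terms of $A$ and $c_1$, this gives a chain
\[
y=y^{(0)}\to y^{(1)}\to\dots\to y^{(n)}=y^*
\]
from any $y$ with $1\le|y|\le2$ to any $y^*$ with $A^{-1}\le2^n|y^*|\le A$. We fix such an $n$, also so large that $\Omega\ge\tau_*$ for $|y|\ge1$. It does not depend on $K$.

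By a finite covering, some $y$ with $1\le|y|\le2$ has $m_y\gtrsim\hat m$. Apply \eqref{Inward} along a chain starting at $y$. For small $\varepsilon$, the exceptional set fills at most half of each ball, so inductively $\lambda_{y^{(i+1)}}\ge\lambda_{y^{(i)}}/64$. We cover $\{\tau_*\le\Omega\le3\tau_*\}$ by finitely many sets $\mathcal B(y^*)$. Then $f\gtrsim\hat m$ on this shell, outside a set of measure $\lesssim\varepsilon$. Thus there is $A_0\asymp1/\hat m$, independent of $K$, such that
\begin{equation}\label{Shell}
\big|\{\tau_*\le\Omega\le3\tau_*,\ x>A_0\Omega\}\big|\lesssim\varepsilon .
\end{equation}

{\it Step 3: The outward induction.} Let $\tau_j=3\tau_*(3/2)^j$. Choose $J=J(K)\ge1$ such that $\Omega\le\tau_J$ for $|y|\le2K$. Choose $L=L(K)$ so large that $\{L^{-1}\le|y|\le L\}$ contains $\{\tau_*\le\Omega\le\tau_J\}$ and all the points split in Step 2. For $0\le j\le J$ put
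\[
A_j=(1+1/J)^jA_0\le3A_0,\qquad E_j=\{\tau_*\le\Omega\le\tau_j,\ x>A_j\Omega\}.
\]
Let $z_1\in E_{j+1}\setminus E_j$. Then $\tau_j<\Omega_1\le\frac32\tau_j$, so its balanced splittings have $\Omega_2,\Omega_3\in[\tau_*,\tau_j]$. If neither $z_2$ nor $z_3$ lies in $E_j$, then
\[
x_2+x_3\le A_j(\Omega_2+\Omega_3)=A_j\Omega_1<\frac J{J+1}\,x_1 ,
\]
and consequently
\[
q\ge\frac{f_2f_3\,x_1}{(J+1)^2}\ge\frac{f_2+f_3}{(J+1)^2}\ge\frac1{3A_0\tau_J(J+1)^2}\ge\frac{\hat m}{C_K}.
\]
Lemma \ref{Lemma:Chain}(A) and (C) now give $|E_{j+1}\setminus E_j|\le C_K(|E_j|+\varepsilon)$. With \eqref{Shell}, this yields $|E_J|\le C_K\varepsilon$.

For small $\varepsilon$ we conclude that $f\ge(3A_0\Omega)^{-1}\gtrsim\hat m/\beta(K)$ on half of $\{K\le|y|<2K\}$. Since $f_0\gtrsim\hat m$ and $\beta(K)\ge1$, the same bound holds for $v$. This proves \eqref{Claim}.
\end{proof}

\begin{proposition}\label{Propo:Coercive}
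Let $\alpha>d/2$ and $\Psi(k,k')=|k-k'|^{2-\gamma}(|k|+|k'|)^{\alpha-2}$. There is $C_*$, and for each $R\ge1$ there is $\eta_R>0$, with the following property. If $\eta\le\eta_R$, and $f\ge0$ has mass $\M$ and is positive a.e.\ on $\{|k|\le C_*R\}$, then
\begin{equation}\label{Coercive}
\iint_{|k|,|k'|\le R}\Psi(k,k')f(z)f(z')\dd z\dd z'\lesssim R^{2\alpha-d-\gamma}\,\mathcal D_{C_*R}[f]+R^{-\gamma}\M\int(1+\omega)f\dd z .
\end{equation}
\end{proposition}

\begin{proof}
Since $\gamma<d$, we can fix a dyadic $K$ with $C_0K^{\gamma-d}\le\frac12$. Choose a dyadic $\rho_0=\rho_0(R)$ so small that $\Psi\le R^{-\gamma}$ when $|k|,|k'|\le R$ and $|k-k'|<\rho_0$. These pairs contribute at most $R^{-\gamma}\M^2$. Choose $\eta_R$ such that $\eta_R\le c_Kb(\rho)$ for all $\rho\ge\rho_0$ and $|a|\le R$.

Fix $z_0$ with $|a|\le R$, and let $S(\rho)=\rho^{-\gamma}b(\rho)m(\rho)$. Multiplying \eqref{Spread} by $\rho^{d-\gamma}$ gives
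\[
S(\rho)\le\tfrac12S(K\rho)+C\rho^{4-d-\gamma}(|a|+\rho)^{2\alpha-4}\Delta_L(\rho).
\]
For $\rho\le2R$, the coefficient of $\Delta_L$ is $\lesssim R^{2\alpha-d-\gamma}$. This uses $4-d-\gamma\ge0$ if $\alpha\ge2$, and $2\alpha-d-\gamma\ge0$ if $\alpha<2$. For $\rho>2R$ we have $b(\rho)\lesssim\omega(k)$ on the shell $\rho\le|k-a|<2\rho$, so the sum of $S(\rho)$ over dyadic $\rho>2R$ is $\lesssim R^{-\gamma}\int\omega f$.

We sum over dyadic $\rho\in[\rho_0,2R]$ and absorb the terms $\frac12S(K\rho)$ with $K\rho\le2R$. The domains of the $\Delta_L(\rho)$ have bounded overlap. By Lemma \ref{Lemma:Chain}(A), they involve only wave vectors of size at most $C_*R$. Since $\Psi(a,k)\asymp\rho^{-\gamma}b(\rho)$ on each shell, we obtain
\[
\int_{|k|\le R,\ |k-a|\ge\rho_0}\Psi(a,k)\min\{f,f_0\}\dd z\lesssim R^{2\alpha-d-\gamma}\int_{|k_i|\le C_*R}q\dd\Gamma_{z_0}+R^{-\gamma}\int\omega f\dd z .
\]
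Multiply by $f_0$ and integrate in $z_0$. Then \eqref{Coercive} follows from the symmetry of $\Psi$ and the inequality $(f+f_0)\min\{f,f_0\}\ge ff_0$.
\end{proof}

\section{Global existence and weak--strong stability}

\begin{proof}[Proof of Theorem \ref{Theorem:Global}]
{\it Step 1: The equation with $\eta>0$.} Integrating any one of the four variables $z_j$ against the two delta functions leaves a factor at most $1/\eta$. Since $e_0\le e_2+e_3$, each trilinear term of $\Q_\eta$ is bounded on $L^1((1+e)\dd z)$, and $|\nu|\le3\|f\|_{L^1}^2/\eta$. We apply Picard iteration to $\partial_tf+Af=G+(A-\nu)f$, with $A$ large. This gives a unique local solution, which is nonnegative. By the symmetries of $\Gamma$, it conserves $\int f$, $\int kf$ and $\int ef$. So it is global, and
\begin{equation}\label{Cons}
\int f^\eta\dd z=\M,\qquad\int kf^\eta\dd z=\M\bar k,\qquad\int\omega f^\eta\dd z\le\E+\eta\M .
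\end{equation}

{\it Step 2: The limit.} By \eqref{Cons}, the measures $(\int_0^1f^\eta\dd\theta)\dd k\dd t$ converge weakly along a subsequence. Since $\alpha>1$, no mass or momentum is lost at infinity. The time marginal of any limit is therefore $\M\dd t$. Disintegration gives a limit solution, and (I) follows.

{\it Step 3: Classical solutions.} On the support of $\Gamma_{z_0}$, one of $|k_1|,|k_2|,|k_3|$ is at least $|k_0|/3$. By \eqref{K3}, the trilinear terms of $\Q_\eta$ are thus bounded in the norm of $C_N$, uniformly in $\eta\in[0,1]$. For continuous arguments with compact support, these terms are supported in a fixed compact set. They are also jointly continuous in $(z_0,\eta)$, by the parametrization \eqref{Graph} and dominated convergence in $(h,y)$. By density, $\Q_\eta$ maps $C_N$ to itself, and $\Q_\eta[g]\to\Q[g]$ in $C_N(X)$ for each $g\in C_N(\R^d)$.

Picard iteration now gives the nonnegative maximal solution $f$. Let $T<T_*$. For $t\le T$, as long as $\|f^\eta-f\|_{C_N}\le1$,
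\[
\|(f^\eta-f)(t)\|_{C_N}\le C_T\int_0^t\|f^\eta-f\|_{C_N}\dd s+\int_0^T\|\Q_\eta[f]-\Q[f]\|_{C_N}\dd s .
\]
The last term tends to zero. By Gr\"onwall's lemma,
\begin{equation}\label{Conv}
f^\eta\to f\quad\text{in }C([0,T];C_N(X)),
\end{equation}
which proves (II).

{\it Step 4: The stability estimate.} Let now $f=f^\eta$ with $\eta>0$. Put $p=\min\{f,g\}$ and $n=g-p=(g-f)_+$. From $(f_2-p_2)(f_3-p_3)\ge0$ we get $f_2f_3\ge f_2p_3+p_2f_3-p_2p_3$. Hence, at points where $n_0>0$,
\[
\Q_\eta[f](z_0)\ge\int\big[2f_1f_2(p_3-p_0)+p_0p_2p_3-f_1g_2g_3\big]\dd\Gamma_{z_0}.
\]
The right side becomes $\Q_\eta[g]$ when $f$ and $p$ are replaced by $g$. Subtracting, we find
\begin{multline*}
\int_{n>0}(\Q_\eta[g]-\Q_\eta[f])\dd z\le\int_{n_0>0}\Big[2f_1f_2(n_3-n_0)+2(g_1g_2-f_1f_2)(g_3-g_0)\\
+(g_0g_2g_3-p_0p_2p_3)+(f_1-g_1)g_2g_3\Big]\dd\Gamma .
\end{multline*}
By the symmetry $(0,1,2,3)\mapsto(3,2,1,0)$, the first term equals
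\[
\int f_1f_2\,(\mathbf 1_{n_0>0}-\mathbf 1_{n_3>0})(n_3-n_0)\dd\Gamma\le0 .
\]
In the second term we fix $z_1,z_2$ and use \eqref{K2}. It is $\lesssim\|g\|_*(\M+\|g\|_*)\|f-g\|_{L^1}$. The third integrand is at most $n_0g_2g_3+g_0n_2g_3+g_0g_2n_3$. So by \eqref{K3}, the third and fourth terms are $\lesssim\|g\|_*^2\|f-g\|_{L^1}$.

Since $\|f-g\|_{L^1}=2\int n+\M-\int g$ and $\int\Q_\eta[g]=0$, we obtain for a.e.\ $t$
\[
\frac{\mathrm d}{\mathrm dt}\|f-g\|_{L^1(X)}\le C\|g\|_*(\M+\|g\|_*)\|f-g\|_{L^1(X)}+\|\partial_tg-\Q_\eta[g]\|_{L^1(X)} .
\]
We apply Gr\"onwall's lemma, average over a time interval, and let $\eta\to0$. The total variation is lower semicontinuous, and the residual converges by Step 3. Shrinking the interval gives \eqref{Diss}.
\end{proof}

\begin{lemma}\label{Lemma:Positive}
If $\fin\in C_N$, then the classical solution satisfies $f(t,k)>0$ for all $0<t<T_*$ and $k\in\R^d$.
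\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of $k$ such that $f(t,k)>0$ for all $t\in(0,T_*)$. Since $\nu$ is locally bounded, Duhamel's formula shows that $k\in\mathcal P$ if $\fin(k)>0$, or if $G(t,k)>0$ for all such $t$. Choose $a$ with $\fin(a)>0$, and put $\omega_a(k)=\omega(k)-\omega(a)-\nabla\omega(a)\cdot(k-a)$. Then $\{\omega_a\le\tau\}\subset\mathcal P$ for some $\tau>0$.

Suppose $\tau<\omega_a(k)\le\frac32\tau$. Lemma \ref{Lemma:Chain}(A), with $\eta=0$, gives a resonant quartet $(k,a,k_2,k_3)$ with $\omega_a(k_2),\omega_a(k_3)\le\tau$. In particular $k_2\neq k$. By the continuity of $f$ and of the parametrization \eqref{Graph}, $G(t,k)>0$. Thus $\{\omega_a\le\frac32\tau\}\subset\mathcal P$, and by induction $\mathcal P=\R^d$.
\end{proof}

\section{Transfer of energy and its rate}

In this section, constants may also depend on $\M$ and $\E$.

\begin{lemma}\label{Lemma:Entropy}
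Let $U:[0,\infty)\to[0,1]$ be Lipschitz, constant on $[0,1]$ and zero on $[2,\infty)$. Let $u(k)=U(\omega(k)/R^\alpha)$, with $R\ge1$. Let $f\ge0$ solve \eqref{Broad} with $0<\eta\le1$ and satisfy \eqref{Cons}, and suppose that $u^2\log f(0)\in L^1$. Then
\begin{multline}\label{Entropy}
\int u^2\log f(T)\dd z-\int u^2\log f(0)\dd z\\
\ge\frac14\int_0^T\!\!\int f_0f_1f_2f_3\Big(\frac{u_0}{f_0}+\frac{u_1}{f_1}-\frac{u_2}{f_2}-\frac{u_3}{f_3}\Big)^2\dd\Gamma\dd t-C_U\,TR^{d-2\alpha}.
\end{multline}
Here $u/f=0$ where $u=0$, and $C_U$ is independent of $\eta$, $R$ and $T$.
\end{lemma}

\begin{proof}
Almost everywhere on $\{u>0\}$ we have $f>0$ and $\partial_t\log f=G/f-\nu$, with $\nu$ bounded. Since $\log f(T)\le f(T)$, the nonnegative function $u^2G/f$ is integrable on $[0,T]\times X$. So every term of $\iint u^2\Q_\eta[f]/f$ is integrable, and we may symmetrize.

Let $(s_0,s_1,s_2,s_3)=(1,1,-1,-1)$. The left side of \eqref{Entropy} equals
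\[
\frac14\int_0^T\!\!\int f_0f_1f_2f_3\Big(\sum_is_ix_i\Big)\Big(\sum_is_iu_i^2x_i\Big)\dd\Gamma\dd t .
\]
If $f_i=u_i=0$, the integrand is understood by continuity in $f_i$. We use the identity
\[
\Big(\sum_is_ix_i\Big)\Big(\sum_is_iu_i^2x_i\Big)=\Big(\sum_is_iu_ix_i\Big)^2+\sum_{i<j}s_is_j(u_i-u_j)^2x_ix_j .
\]
We drop the two terms with $s_is_j=1$. The other four have the same integral, by symmetry. It remains to prove that
\begin{equation}\label{Error}
\int f_0f_2\,(u_1-u_3)^2\dd\Gamma\le C_UR^{d-2\alpha}.
\end{equation}

Fix $z_0,z_2,\theta_1,\theta_3$ and use \eqref{Graph}. If $u_1\ne u_3$, then $\min\{\omega_1,\omega_3\}\le2R^\alpha$ and $\max\{\omega_1,\omega_3\}\ge R^\alpha$. Hence $|y|\lesssim R$ and $|k_1|+|k_3|\asymp R+|h|$. We bound one factor $|u_1-u_3|$ by $C_U\min\{1,|h|/R\}$, and the other by $C_U|\kappa|/R^\alpha$. This gives
\begin{align*}
\int\delta(F_h(k_1)-\kappa)(u_1-u_3)^2\dd k_1&\le C_U\,\frac{R^{d-1}(R+|h|)^{2-\alpha}}{|h|}\min\Big\{1,\frac{|h|}R\Big\}\frac{|\kappa|}{R^\alpha}\\
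&\le C_UR^{d-2\alpha}(\omega_0+\omega_2+2).
\end{align*}
Now \eqref{Error} follows from \eqref{Cons}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Main}]
{\it Step 1: From pairs to the mean wave vector.} Let $f\ge0$ satisfy \eqref{Cons}. Choose $R_1\ge1$, depending only on the constants, such that $\{|k|\le R_1\}$ carries at least half of the mass. Let $R\ge R_1$, and call $\mathcal J_R[f]$ the left side of \eqref{Coercive}.

For $|a|\le R_1$ we have $\Phi(|k-a|)\lesssim\Psi(a,k)$ for all $k$, and $\Phi(|k-a|)\lesssim R^{-\gamma}\omega(k)$ for $|k|>R$. Averaging over $a$ with weight $f$, we find a point $a$ such that
\[
\int\Phi(|k-a|)f\dd z\lesssim\mathcal J_R[f]+R^{-\gamma}.
\]
The function $\Phi$ is doubling, and $\Phi(r)/r$ is nondecreasing because $\gamma\le\min\{1,\alpha-1\}$. So $\Phi$ is comparable to the convex increasing function $\int_0^r\Phi(s)s^{-1}\dd s$. Jensen's inequality gives $\M\Phi(|\bar k-a|)\lesssim\int\Phi(|k-a|)f\dd z$. Therefore
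\begin{equation}\label{Center}
\int\Phi(|k-\bar k|)f\dd z\lesssim\mathcal J_R[f]+R^{-\gamma}.
\end{equation}

{\it Step 2: Proof of (I).} We apply Lemma \ref{Lemma:Entropy} to $f^\eta$, with $U=1$ on $[0,1]$ and with a fixed multiple of $R$ in place of $R$. We choose this multiple so that $u=1$ for $|k|\le C_*R$. Then $u=0$ for $|k|\ge C'R$, for some constant $C'$. We may assume $\ell(C'R)<\infty$. Since $\int u^2\log f^\eta(T)\le\M$,
\[
\int_0^T\mathcal D_{C_*R}[f^\eta]\dd t\lesssim R^d\ell(C'R)+TR^{d-2\alpha}.
\]
Combining this with \eqref{Coercive} and \eqref{Center}, we obtain for $\eta\le\eta_R$
\begin{equation}\label{Final}
\frac1T\int_0^T\!\!\int\Phi(|k-\bar k|)f^\eta\dd z\dd t\lesssim R^{-\gamma}\Big(1+\frac{R^{2\alpha}\ell(C'R)}T\Big).
\end{equation}
The left side is lower semicontinuous as $\eta\to0$. Renaming $C'R$ as $R$ gives \eqref{Main:1}.

{\it Step 3: Proof of (II) and (III).} If $\log\fin\in L^1_{\rm loc}$, we let $T\to\infty$ and then $R\to\infty$ in \eqref{Main:1}.

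If $\fin\in C_N$, fix $t_0\in(0,T_*)$. By Lemma \ref{Lemma:Positive} and \eqref{Conv}, $f^\eta(t_0)\ge c_R>0$ on $\{|k|\le C'R\}$ for small $\eta$. The proof of \eqref{Final} allows data that depend on $\theta$, so we may start it at time $t_0$. On $[0,t_0]$ the function $\mathcal I$ is bounded. Hence $\limsup_{T\to\infty}\frac1T\int_0^T\mathcal I\dd t\lesssim R^{-\gamma}$ for every large $R$, and the limit is zero.

If $\fin\ge c\jb k^{-s}$, then $\ell(R)\le C\log R$ for $R\ge2$. The choice $R^{2\alpha}=T/\log T$ in \eqref{Main:1} gives \eqref{Main:2}.

Finally, let $\mathfrak R\ge\mathfrak R_0>|\bar k|$ and $\varepsilon>0$. We have
\[
\big|\omega(k)\mathbf 1_{|k|\le\mathfrak R}-\omega(\bar k)\big|\le\varepsilon+C_{\varepsilon,\mathfrak R_0,\bar k}\,(1+\mathfrak R)^\gamma\,\Phi(|k-\bar k|).
\]
Integrating against $\mu_t$ and averaging in time gives \eqref{Intro:1}, both for fixed $\mathfrak R$ and for the growing radii in (III).

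{\it Step 4: Proof of (IV).} Take $U\not\equiv0$ supported in $[1,2]$. Then $\int u^2\asymp R^d$, and $|k|\asymp R$ on the support of $u$. By \eqref{Entropy}, for $t\le R^{2\alpha}$ the mean of $\log f^\eta(t)$ with weight $u^2$ is at least its initial value minus a constant. By Jensen's inequality and the hypothesis on $\fin$, for large $R$,
\[
\int u^2f^\eta(t)\dd z\ge c'R^{-\alpha}(\log R)^{-2}\qquad(t\le R^{2\alpha}).
\]
Since $u^2\in C_c(\R^d)$, the same bound holds for $\mu_t$, for a.e.\ $t\le R^{2\alpha}$. For large $R$ we have $\Phi(|k-\bar k|)\gtrsim R^{\alpha-\gamma}u^2$, so $\mathcal I(t)\ge c''R^{-\gamma}(\log R)^{-2}$. We conclude by taking for $R$ the least dyadic number with $R^{2\alpha}\ge t$.
\end{proof}

\end{document}
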